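\documentclass[12pt,reqno]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,booktabs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{\textbf{Example}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Priorities against preferences in large school choice markets: Where does the trade-off begin?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine when efficiency and respect for priorities conflict on a large scale, in random school choice markets with many schools, bounded lists and capacities, and arbitrary correlation between preferences and priorities. The answer depends on one number, the spectral radius $\lambda$ of an explicit envy operator. If $\lambda\le1$, some efficient allocation gives justified envy to a vanishing share of students. If $\lambda>1$, every efficient allocation gives justified envy to a positive share. For $\lambda<1$ the conflict involves boundedly many students, and we find the limiting probabilities that deferred acceptance is efficient and that the generalized mutually best pairs condition holds. We also bound the disagreement between priorities and preferences that a market can absorb. With noisy exam scores and $q$ seats per school, the critical noise is of order $q^{-3/4}$.
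\medskip

\noindent\textit{Keywords:} Matching, envyfreeness, efficiency, mutually best pairs, large markets, phase transition.
\medskip

\noindent\textit{JEL Codes: C78, D47, D61}
\end{abstract}

\section{Introduction}

A district that lets families choose has to ration its popular schools, and it does so through priorities. An allocation is envyfree if it honors these priorities. It is efficient if no reassignment helps some students without hurting others. The two goals can be incompatible (Roth, 1982; Abdulkadiro\u{g}lu and S\"onmez, 2003). The student-proposing deferred acceptance algorithm (DA) always meets the first, and it meets the second whenever any envyfree allocation does.

The stakes differ widely across districts. Cantillon, Chen and Pereyra (2022) collect evidence that the conflict is slight in Boston and Ghent and severe in New York and Budapest. Following a conjecture of Pathak (2017), they trace the difference to how well priorities agree with preferences. Their generalized mutually best pairs (GMBP) condition holds exactly when there is a single envyfree allocation and that allocation is efficient. But two students are enough to break the condition, and in their simulations it breaks quickly once noise is added. A district needs to know something more: does the conflict concern a handful of students, or a share of the population whatever allocation is chosen?

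We answer this question for markets with many schools, in which lists and capacities are bounded. Schools fall into finitely many classes. The joint distribution of the classes that a student lists and of her priority scores is arbitrary, provided there are no ties. From these primitives we construct an \textit{envy operator}. Its spectral radius $\lambda$ is a reproduction number: a student envies a school, the students at that school envy other schools, and so on.

Theorem \ref{main} shows that the trade-off begins exactly at $\lambda=1$. Up to that value, DA is nearly efficient and its efficient improvements are nearly envyfree. Beyond it, \textit{no allocation at all} comes close to both goals, whichever mechanism is used and whether or not it is strategyproof. Theorem \ref{det} describes the region $\lambda<1$. There the number of students involved stays bounded as the market grows, and the probability of the GMBP condition converges to a determinant of the envy operator.

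The criterion is easy to apply. With identical schools of $q$ seats, independent lotteries and long lists, the trade-off is large when more than one application in $q+1$ is rejected. When priorities agree with preferences up to some noise, we bound $\lambda$ explicitly. This proves a quantitative form of Pathak's conjecture, and an example shows that the noise tolerance we obtain has the right order.

\textbf{Positioning within the literature.} One strand of work gives conditions for exact efficiency of DA, either on priorities alone (Ergin, 2002) or on priorities and preferences together (Reny, 2021; Cantillon et al., 2022, who build on Eeckhout, 2000). Do\u{g}an and Ehlers (2021) study the least unstable efficient allocations of a given finite market.

A second strand studies large random markets. Che and Tercieux (2019) analyze cardinal approximations of the two goals, Ashlagi and Nikzad (2020) compare lottery designs, and Che and Tercieux (2026) show that top trading cycles makes almost no use of priorities in the uniform market. The closest paper is Ortega, Ziegler, Arribillaga and Zhao (2024). They prove that almost all students can improve on DA in balanced markets with complete lists and independent priorities. They allow some correlation in preferences, and examine correlated priorities by simulation. We allow any correlation on and between the two sides, locate the boundary between the two regimes, and obtain a lower bound for all efficient allocations. Proposition \ref{complete} establishes this last conclusion in their baseline market as well.

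Our methods borrow from several sources. Short-list markets go back to Immorlica and Mahdian (2005) and Kojima and Pathak (2009). The Poisson fixed point in Lemma \ref{fixed}, including its uniqueness, is due to Arnosti (2022). The recursion for envyfree allocations is a form of those in Adachi (2000) and Fleiner (2003). Operator thresholds for random graphs with independent edges are developed by Bollob\'as, Janson and Riordan (2007), and the labels in Lemma \ref{labels} adapt a construction of Sellke (1983). What is specific to our problem is that envy is an equilibrium object, and that the lower bound must cover exponentially many allocations.

Section \ref{model} sets up the model. Section \ref{operator} defines the envy operator and proves the threshold. Section \ref{stylized} applies it to familiar environments. Section \ref{quant} computes the probability that there is no trade-off at all, and Section \ref{discussion} discusses the findings.

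\section{Model}\label{model}

There are $n$ students and a finite set $C$ of school classes. Class $c$ contains $m_c$ schools with $q_c\ge1$ seats each, and $m_c/n\to\gamma_c\in(0,\infty)$. Let $X=C\times[0,1]$ and fix a maximal list length $L$.

A student's \textit{type} is a sequence $\theta=(x_1,\dots,x_k)$ with $0\le k\le L$ and $x_j=(c_j,r_j)\in X$. Her $j$-th choice is a school of class $c_j$, where she has priority \textit{score} $r_j$. Higher scores have priority, and unlisted schools are unacceptable. Types are drawn independently from a distribution $\nu$. Given her type, each student draws her $j$-th school uniformly from class $c_j$, subject to her schools being distinct. Our only assumption on $\nu$ is that the measure
\[
\xi(B)=\E\sum_j\one\{x_j\in B\}
\]
on $X$ has no atoms, so that ties have probability zero. The primitives $(\nu,\gamma,q)$ stay fixed as $n\to\infty$. We write w.h.p.\ for ``with probability tending to one,'' and $\Po(y)$ for a Poisson variable with mean $y$.

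An \textit{allocation} $\mu$ gives each student one of her listed schools or none, within capacities. A student \textit{blocks} $\mu$ if she prefers a school that has a free seat or that admits someone with a lower score. The allocation is \textit{envyfree} if nobody blocks it, and \textit{efficient} if no allocation Pareto dominates it. At an efficient allocation, a student blocks exactly when she has justified envy. Let $\mu^S$ be the outcome of the school-proposing DA. Every envyfree allocation weakly Pareto dominates $\mu^S$ and is weakly Pareto dominated by the DA outcome (Roth and Sotomayor, 1990).

The \textit{entry} $(i,j)$ is the $j$-th item on the list of student $i$, and its type is her $x_j$. At $\mu$, an entry is an \textit{application} if the student weakly prefers its school to her assignment, and it is \textit{rejected} if she strictly prefers it. The \textit{cutoff} of a full school is the lowest score it admits. The \textit{envy digraph} has the schools as vertices. Each rejected entry of an assigned student gives an arc from her school to the school of that entry. We call its directed cycles \textit{envy cycles}. The following fact is standard.

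\begin{lemma}\label{cycles}
Envy cycles with no student in common can be carried out simultaneously, and this benefits all their students. If $\mu$ is envyfree, every Pareto improvement of $\mu$ is obtained in this way.
\end{lemma}

\begin{proof}
The first claim is clear. In a Pareto improvement of an envyfree allocation, every student who moves enters a school that was full. So no school has more arrivals than departures. Since every mover arrives somewhere, every mover was assigned, and arrivals equal departures at each school. The moves therefore decompose into cycles.
\end{proof}

By Proposition 3 of Cantillon et al.\ (2022), the GMBP condition holds if and only if there is a unique envyfree allocation and it is efficient. Equivalently, \textit{GMBP holds if and only if $\mu^S$ has no envy cycle.}

\section{The envy operator}\label{operator}

We begin with the two kinds of envy cycle that the operator has to count.

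\begin{example}\label{small}
Schools $s_1$ and $s_2$ have one seat each. Student $i_1$ has top priority at $s_1$ but prefers $s_2$, and student $i_2$ has top priority at $s_2$ but prefers $s_1$. Under $\mu^S$ each gets her second choice, which creates an envy cycle. Each is first on the waiting list of the school she wants, so the swap is envyfree and DA performs it.

Now add a student who lists only $s_1$, with a score between those of $i_1$ and $i_2$. She would block the swap, and no allocation is both efficient and envyfree. $\square$
\end{example}

To count such cycles we need the probability that a school turns down a given score. For measurable $f:X\to[0,1]$, let
\[
w_j^f=\prod_{h<j}f(x_h),\qquad
F^f(c,r)=\frac1{\gamma_c}\E\sum_j\one\{c_j=c,\ r_j>r\}\,w_j^f,
\]
and $\Psi(f)(c,r)=\Pr\big(\Po(F^f(c,r))\ge q_c\big)$. If entries are turned down with probabilities $f$, then $F^f(c,r)$ is the mean number of applications above $r$ at a school of class $c$.

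\begin{lemma}\label{fixed}
The map $\Psi$ has a unique fixed point $p$, which is continuous and nonincreasing in $r$. The iterates $p_t^-=\Psi^t(0)$ and $p_t^+=\Psi^t(1)$ converge to $p$ uniformly.
\end{lemma}

\begin{proof}
The map is monotone. By dominated convergence its iterates converge to fixed points $p^-\le p^+$, which bound every fixed point. Each $F^f$ is continuous because $\xi$ has no atoms. So any fixed point $f$ satisfies
\[
1-\E\prod_{j\le k}f(x_j)=\E\sum_jw_j^f\big(1-f(x_j)\big)
=\sum_c\gamma_c\int_0^{F^f(c,0)}\Pr(\Po(y)<q_c)\,dy .
\]
The left side is weakly smaller at $p^+$ than at $p^-$. The right side is strictly increasing in each $F^f(c,0)$. Hence $F^{p^+}(c,0)=F^{p^-}(c,0)$ for all $c$. As $w_j^{p^+}\ge w_j^{p^-}$, this forces $F^{p^+}=F^{p^-}$, and so $p^+=p^-$. Dini's theorem gives uniform convergence.
\end{proof}

Write $F=F^p$, $w_j=w_j^p$ and $w_{jl}=\prod_{h<j,\,h\ne l}p(x_h)$. For $u>r$, put
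\[
\chi(c,r)=\Pr\big(\Po(F(c,r))=q_c-1\big),\qquad
\psi(c,r,u)=\chi(c,r)+p(c,r)-p(c,u).
\]
Consider a Poisson process of applications with mean $F(c,r)$ above each $r$. Then $\psi(c,r,u)$ is the probability that at most $q_c-1$ of them lie above $u$ and at least $q_c-1$ lie above $r$. This is the probability that, facing two further applicants, the school admits score $u$ and rejects score $r$. The term $\chi$ covers the case in which $r$ then heads the waiting list, as in the first half of Example \ref{small}.

\begin{definition}[\textbf{Envy operator}]
The envy operator $T$ acts on $L^2(X,\xi)$ by
\[
(Tg)(c,r)=\frac1{\gamma_c}\,\E\sum_{l<j}\one\{c_j=c,\ r_j>r\}\,\psi(c,r,r_j)\,w_{jl}\,g(x_l).
\]
Its spectral radius is denoted $\lambda$. The operator $J$ is defined in the same way with $\chi(c,r)$ in place of $\psi(c,r,r_j)$.
\end{definition}

The formula defines $Tg$ at every point of $X$. It shows that $T$ has a kernel $\kappa(x,y)$ with respect to $\xi$, with $0\le\kappa\le L/\min_c\gamma_c$. In particular $T$ is Hilbert--Schmidt. The map $x\mapsto\kappa(x,\cdot)$ is continuous into $L^1(\xi)$, and hence into $L^2(\xi)$.

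We use two classical facts. If a positive compact operator has positive spectral radius, then both it and its adjoint have a nonnegative eigenfunction for that value (Krein and Rutman, 1948). The spectral radius is continuous in the operator norm on compact operators (Kato, 1976, Chapter IV).

\begin{theorem}[\textbf{Threshold for the trade-off}]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose $\lambda\le1$, and let $\delta>0$. W.h.p., at most $\delta n$ students gain in some Pareto improvement of DA, and every efficient allocation that weakly Pareto dominates DA is blocked by at most $\delta n$ students.
\item[(ii)] Suppose $\lambda>1$. There is $\beta>0$ such that, w.h.p., every allocation blocked by at most $\beta n$ students admits a Pareto improvement that benefits at least $\beta n$ students.
\end{enumerate}
\end{theorem}

In case (ii), every efficient allocation gives justified envy to more than $\beta n$ students, and at least $\beta n$ students can improve on DA at the same time. The proof reduces all nearly envyfree allocations to the single allocation $\mu^S$, and then studies the envy digraph of $\mu^S$.

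\medskip
\textbf{Local structure.} Let $G$ be the bipartite graph on students and schools with one edge for each entry. Its local limit is the following random tree. The students who list a school of class $c$ form a Poisson process of pairs $(\theta,j)$ with intensity $\gamma_c^{-1}\one\{c_j=c\}\nu(d\theta)$. Each of their other entries leads to a new school of the stated class, and so on.

We use the standard breadth-first coupling with this tree (see Bollob\'as et al., 2007, or van der Hofstad, 2024). For fixed $d$, the neighborhoods of radius $d$ around finitely many uniformly chosen students, or schools of given classes, converge in total variation to independent trees. Averages of bounded functions of these neighborhoods therefore converge in probability. Also, the expected number of vertices within distance $d$ of a cycle of length at most $d$ is bounded. One consequence is used repeatedly:
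\begin{quote}
$(*)$ For all $d$ and $\delta>0$ there is $\varepsilon>0$ such that, w.h.p., every set of at most $\varepsilon n$ vertices has at most $\delta n$ vertices within distance $d$.
\end{quote}
To see this, choose $M$ so that w.h.p.\ at most $\delta n/2$ vertices have more than $M$ vertices within distance $2d$. Any vertex is within distance $d$ of at most $M$ of the others, so $\varepsilon=\delta/(2M)$ works.

Given $\mu$, put $R(e)=1$ if the school of entry $e$ has at least as many applications with a score higher than that of $e$ as it has seats. Put $R(e)=0$ otherwise. If $\mu$ is envyfree, each student is assigned to her first entry with $R=0$, if she has one. So for an entry $e$ at a school $s$ of class $c$,
\begin{equation}\label{rec}
R(e)=\one\Big\{\#\big\{(i,j)\text{ at }s\text{ with a higher score}: R(i,l)=1\ \forall l<j\big\}\ge q_c\Big\}.
\end{equation}
Conversely, any solution of \eqref{rec} defines an envyfree allocation in this way. The right side is monotone in $R$. Let $R_t^-$ and $R_t^+$ be its $t$-th iterates from $0$ and from $1$. Every solution lies between them, and $R_t^+$ decreases to the greatest solution, which gives $\mu^S$. Call $e$ \textit{settled at depth $t$} if $R_t^-(e)=R_t^+(e)$.

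In the tree, consider an entry of type $x$ that leads from a student to a new school. Its value $R_t^\pm$ depends only on the subtree below it, and equals $1$ with probability $p_t^\pm(x)$. By Lemma \ref{fixed}, the entry is almost surely settled at some depth, and its limiting value $R$ equals $1$ with probability $p(x)$. The applications that a school of class $c$ receives from below then form a Poisson process with intensity $\gamma_c^{-1}\one\{c_j=c\}w_j\,\nu(d\theta)$. Summing over these applications with Mecke's formula gives, for bounded $h$,
\begin{equation}\label{mean}
T(ph)(c,r)=\E\Big[\one\{\text{the school is full with cutoff above }r\}\sum_eh(x_e)\Big].
\end{equation}
Here $e$ runs over the rejected entries of the students that the school admits, and $x_e$ is the type of $e$. By taking $n\to\infty$ and then $t\to\infty$, the corresponding averages under $\mu^S$ converge in probability to their values in the tree.

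\begin{lemma}\label{rigid}
For each $\delta>0$ there is $\varepsilon>0$ such that, w.h.p., every allocation blocked by at most $\varepsilon n$ students differs from $\mu^S$ for at most $\delta n$ students.
\end{lemma}

\begin{proof}
Choose $t$ so that w.h.p.\ at most $\delta n/2$ students have an entry that is not settled at depth $t$. In an arbitrary allocation, a student is assigned to her first entry with $R=0$ provided nobody within distance $2$ of her blocks. So \eqref{rec} holds at a school if nobody within distance $3$ of it blocks. By induction, $R_t^-\le R\le R_t^+$ at a school if nobody within distance $2t+1$ of it blocks.

Hence a student whose entries are all settled, and who is farther than $2t+2$ from every blocking student, has the same assignment as in $\mu^S$. Now apply $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Work first in the tree. The \textit{children} of an entry with $R=1$ are the rejected entries of the students that its school admits. Call an entry \textit{immortal} if it has $R=1$ and an infinite line of descendants. Let $g(x)$ be the probability that an entry of type $x$ is immortal. Given their types, children are immortal independently, each with probability $g/p$. By \eqref{mean}, $Tg$ is the expected number of immortal children, so $g\le Tg$.

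We claim that $g=0$ almost everywhere. Otherwise let $\Gamma=\{g>0\}$. The restriction of $T$ to $\Gamma$ has spectral radius at least $1$, and therefore exactly $1$. Let $\phi\ge0$ be an eigenfunction of its adjoint for the value $1$, and let $\Phi=\{\phi>0\}\subseteq\Gamma$.

Since $\langle\phi,Tg-g\rangle=0$, we have $Tg=g$ almost everywhere on $\Phi$. At such a type, an entry almost surely has at most one immortal child, and hence at most one child with type in $\Gamma$. Thus $T(p\one_\Gamma)\le p$ almost everywhere on $\Phi$. Moreover,
\[
\langle\phi,\,p-T(p\one_\Gamma)\rangle=0,\qquad
\langle\phi,\,T(p\one_{\Gamma\setminus\Phi})\rangle=0 .
\]
So there is a subset $\Phi_0\subseteq\Phi$ of full measure on which an entry with $R=1$ almost surely has exactly one child with type in $\Phi$.

Call an application $(\theta,j)$ \textit{fresh} if no $x_l$ with $l<j$ lies in $\Phi$. If $(c,r)\in\Phi_0$, then fresh applications of class $c$ above $r$ have zero intensity. Otherwise, with positive probability, they would fill the school and leave no child in $\Phi$. Almost every point of $\Phi$ lies strictly above a point of $\Phi_0$ in its class. Hence fresh applications with $x_j\in\Phi$ have zero intensity.

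However, $p>0$ on $\Phi_0$, so applications with an earlier entry in $\Phi$ have positive intensity. The first such entry on a list is itself a fresh application with type in $\Phi$. This contradiction proves the claim.

Return to the finite market. A student on an envy cycle of $\mu^S$ either lies on a cycle of length at most $K$ or starts an envy path with $K$ arcs. The expected number of the first kind is bounded. By the claim, the limiting share of the second kind tends to zero as $K\to\infty$. So a vanishing share of students lie on envy cycles of $\mu^S$.

An allocation that weakly dominates DA also weakly dominates $\mu^S$. By Lemma \ref{cycles}, it moves only students on these cycles. Anyone who blocks it must list a school whose intake differs from that under $\mu^S$, and such a school lies on one of the cycles. Property $(*)$ completes the proof.
\end{proof}

\textbf{Producing cycles.} Local information cannot prove part (ii). A digraph with many layers, all of whose arcs point to the next layer, can have rapidly growing neighborhoods and no cycle. We therefore need randomness that remains after the allocation is known. The school-proposing algorithm supplies it.

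For $x=(c,r)$, let $S(x)$ be the set of full schools of class $c$ whose cutoff under $\mu^S$ exceeds $r$. The \textit{record} consists of all types, the allocation $\mu^S$, and the schools of all entries that are not rejected.

\begin{lemma}\label{record}
Given the record, the schools of the rejected entries are uniformly distributed over all choices that place each rejected entry $e$ in $S(x_e)$ and keep the schools on each list distinct.
\end{lemma}

\begin{proof}
Envyfreeness forces each rejected entry $e$ into $S(x_e)$.

In the school-proposing DA, a school that ends up full never makes an offer below its final cutoff. Indeed, at the time of such an offer it would have approached all higher entries and would hold too few of them to fill its seats, and that number cannot rise later.

Now move the rejected entries in any permitted way. This changes nothing at a school that is not full, and nothing at or above the cutoff of a full school. The algorithm therefore makes the same offers and yields the same record. Given the types, all lists are equally likely, which proves the lemma.
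\end{proof}

\begin{lemma}\label{labels}
Partition a finite vertex set into groups $B$ of sizes $m_B$, and fix integers $0\le a_B\le m_B$, not all zero. Each arc has a given tail and a given target group. Heads are independent and uniform in the target groups.

In a second experiment, give each arc with target $B$ an independent uniform label in $\{1,\dots,m_B\}$. Call the arc \emph{strong} if its label exceeds $m_B-a_B$, and call the tail of a strong arc \emph{protected}. Then the probability that the digraph is acyclic is at most the probability that some group $B$ has fewer than $a_B$ protected vertices.
\end{lemma}

\begin{proof}
We construct heads from labels. Fix an order of the vertices. Repeatedly remove the first remaining vertex whose outgoing arcs all have heads. If it is the $k$-th vertex removed from its group, make it the head of every arc with that target and label $k$. When no vertex can be removed, attach the unused labels of each group to its remaining vertices in order.

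The process can be replayed from the heads, since an arc has received its head exactly when that head has been removed. So the map from labels to heads is a bijection, and the heads have the required law. If the digraph is acyclic, every vertex is removed.

Suppose that each group $B$ has at least $a_B$ protected vertices, and consider the first protected vertex to be removed. It has a strong arc, with target $B$ say, whose head was removed earlier. So more than $m_B-a_B$ vertices of $B$ were removed earlier, and one of them is protected. This is impossible. No protected vertex is ever removed, and the digraph has a cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
\textit{Step 1: discarding the types that are never turned down.} Let $g\ge0$ be an eigenfunction of $T$ for $\lambda>1$. Its version $g=Tg/\lambda$ is bounded and defined everywhere. We show that $g$ vanishes on $Z=\{p=0\}$.

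Take $x=(c,r)\in Z$, so that $F(x)=0$. If $q_c\ge2$, then $\psi(c,r,\cdot)=0$ and $g(x)=0$. If $q_c=1$, then $\psi(c,r,\cdot)=1$. Also $w_{jl}\,p(x_l)=w_j=0$ for almost all terms of $Tg(x)$, so only terms with $x_l\in Z$ contribute.

Put $f=p+\varepsilon g\one_Z$. Expanding the product $w_j^f$ gives $F^f(x)\ge\varepsilon\lambda g(x)$. For small $\varepsilon>0$, uniformly in $x\in Z$,
\[
\Psi(f)(x)\ge1-e^{-\varepsilon\lambda g(x)}\ge\varepsilon g(x)=f(x).
\]
Outside $Z$ we have $\Psi(f)\ge\Psi(p)=f$. Thus $f\le\Psi^t(f)\le p_t^+$ for all $t$, and $f\le p$. So $g=0$ on $Z$, and the restriction of $T$ to $\{p>0\}$ has spectral radius $\lambda$.

\medskip
\textit{Step 2: finitely many cells.} Cut the scores of each class into $N$ equal intervals, open on the left. For such a \textit{cell} $B$, let $B^-$ and $B^+$ be its lower and upper endpoints in $X$. On $\{p>0\}$ define
\[
(T_Ng)(x)=\frac{p(x)}{p(B^-)}\,(Tg)(B^+)\qquad(x\in B).
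\]
The ratio is at most $1$ and tends to $1$, and $\kappa(x,\cdot)$ is continuous in $x$. So $T_N$ converges in Hilbert--Schmidt norm to the restriction of $T$. Fix $N$ for which its spectral radius $\lambda_N$ exceeds $1$.

A nonnegative eigenfunction of $T_N$ has the form $ph$, where $h$ is constant on cells. We set $h(B)=0$ if $p(B^-)=0$ and normalize $\max h=1$. Then
\begin{equation}\label{cell}
T(ph)(B^+)=\lambda_N\,p(B^-)\,h(B)\qquad\text{for every cell }B.
\end{equation}

Group the full schools by the cell that contains their cutoff under $\mu^S$, and let $m_B$ be the group sizes. For a school $s$, let $Y_s=\sum_eh(x_e)$, summed over the rejected entries of its students. Then $Y_s\le Q:=L\max_cq_c$. By \eqref{mean}, the following limits hold in probability:
\begin{equation}\label{lln}
\frac{|S(c,r)|}n\to\gamma_c\,p(c,r),\qquad
\frac1n\sum_{s\in S(c,r)}Y_s\to\gamma_c\,T(ph)(c,r).
\end{equation}
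In particular, $n^{-1}\sum_{s\in B}Y_s$ converges to a constant $y_B$. For a cell $B$ of class $c$, \eqref{cell} gives
\begin{equation}\label{above}
\sum_{B'\text{ above }B\text{ in class }c}y_{B'}=\lambda_N\,h(B)\,\gamma_c\,p(B^-).
\end{equation}
Some $y_B$ is therefore positive.

\medskip
\textit{Step 3: cycles survive the deletion of few students.} Condition on a record for which \eqref{lln} holds, up to an error tending to zero, at all cell endpoints. Also condition on the schools of the rejected entries with $h(x_e)=0$, and ignore those entries.

If $h(B)>0$, then $p(B^+)>0$ by \eqref{cell} and \eqref{mean}. So each remaining entry has $|S(x_e)|$ of order $n$. If their schools were drawn independently from the sets $S(x_e)$, every list would have distinct schools with probability at least $(1-O(1/n))^n$, which is bounded away from zero. By Lemma \ref{record}, we may therefore use independent draws at the cost of a constant factor in probabilities.

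Fix a set $V$ of at most $\varepsilon n$ students and delete their arcs. For each remaining arc, reveal the group of its head. Delete the arc if that group is the cell of the entry itself. The other heads are independent and uniform in their groups.

We apply Lemma \ref{labels} with $a_B=\lfloor\eta y_Bn\rfloor$ for a small $\eta>0$, which ensures $a_B\le m_B$. Fix $1<\lambda''<\lambda'<\lambda_N$. Averaging over the revealed groups, the entries give strong arcs independently. By \eqref{lln} and \eqref{above}, for large $n$ an entry in cell $B$ does so with probability at least
\[
\frac{\sum_{B'\text{ above }B}a_{B'}}{|S(B^-)|}\ge\eta\lambda'h(B).
\]
Let $Y_s^V$ be the part of $Y_s$ that comes from students outside $V$. Schools are protected independently. Since $Y_s^V\le Q$, for small enough $\eta$ school $s$ is protected with probability at least
\[
1-e^{-\eta\lambda'Y_s^V}\ge\eta\lambda''Y_s^V .
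\]
The expected number of protected schools in $B$ is thus at least $\eta\lambda''(y_B-\varepsilon L-o(1))n$. If $y_B>0$, this exceeds $a_B$ by a fixed multiple of $n$, uniformly over small $\varepsilon$. If $y_B=0$, then $a_B=0$.

By Hoeffding's inequality and Lemma \ref{labels}, the digraph is acyclic with probability $O(e^{-\zeta n})$, where $\zeta>0$ does not depend on $V$ or on small $\varepsilon$. For small $\varepsilon$ there are at most $e^{\zeta n/2}$ sets $V$. So w.h.p.\ $\mu^S$ has an envy cycle avoiding any given set of at most $\varepsilon n$ students.

\medskip
\textit{Step 4: other allocations.} By Lemma \ref{rigid}, choose $\beta\le\varepsilon/2$ so that any allocation $\mu$ blocked by at most $\beta n$ students differs from $\mu^S$ on a set $V_0$ of at most $\varepsilon n/2$ students. By Step 3, we can keep selecting envy cycles of $\mu^S$ that avoid $V_0$ and all students selected so far, until they contain at least $\varepsilon n/2$ students. These students hold the same seats under $\mu$. Carrying out the cycles gives the required Pareto improvement.
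\end{proof}

\section{The threshold in stylized school choice environments}\label{stylized}

We now compute or bound $\lambda$ in the environments that have shaped the debate, beginning with priorities that are unrelated to preferences.

\begin{example}[Independent lotteries]\label{lottery}
There is one class with $q$ seats per school, every list has length $L$, and scores are independent and uniform. Let $b=\int_0^1p(r)\,dr$ be the share of applications that are rejected. Then $F(r)=z(1-r)$, where
\[
z=\gamma^{-1}(1+b+\dots+b^{L-1}),\qquad zb=\E(\Po(z)-q)^+ .
\]
A school with cutoff above $r$ admits $q$ students, so $z\int_r^1\psi(r,u)\,du=q\,p(r)$. It follows that $T$ has rank one, with eigenfunction $p$ and eigenvalue
\[
\lambda=q\,\frac{b+2b^2+\dots+(L-1)b^{L-1}}{1+b+\dots+b^{L-1}} .
\]
This is the mean number of rejections per admitted student, multiplied by the number of seats.

With $q=1$ and $L\le3$, we have $\lambda<1$ however congested the market is. Next fix the ratio $\rho=1/(\gamma q)$ of students to seats below one, and let $L\to\infty$. Then $\lambda\to qb/(1-b)$, which exceeds one exactly when $b>1/(q+1)$. For $q=1$ the limit is $-\ln(1-\rho)/\rho-1$, and the trade-off begins at $\rho\approx0.7968$. $\square$
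\end{example}

At the other extreme are the environments in which mutually best pairs always exist. In the leading examples of Cantillon et al.\ (2022), schools use a common score, or both sides rank by a common match value. In either case a student's score does not rise as she moves down her list. We allow this to fail by a margin.

\begin{definition}[\textbf{Congruence}]
A market is $\sigma$-congruent if, almost surely, $r_l\ge r_j-\sigma$ whenever $l<j$.
\end{definition}

This holds if each of a student's scores is within $\sigma/2$ of her exam result. It also holds if both her utility and her score at each listed school are within $\sigma/4$ of a common match value.

\begin{proposition}[\textbf{Tolerance to noise}]\label{noise}
Suppose that the market is $\sigma$-congruent for some $\sigma>0$, that all capacities are at least $q$, and that $\xi(\{c\}\times I)\le D\gamma_c|I|$ for every class $c$ and interval $I$. Then
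\[
\lambda\le e\,(L-1)\,\frac{D\sigma(1+D\sigma)}{\sqrt q}.
\]
\end{proposition}

\begin{proof}
By Stirling's inequality, $\Pr(\Po(y)=q_c-1)\le q^{-1/2}$ for all $y$. This probability is the derivative of $\Pr(\Po(y)\ge q_c)$ in $y$, and $F(c,r)-F(c,u)\le D(u-r)$. Hence $\psi(c,r,u)\le q^{-1/2}(1+D(u-r))$.

Let $g(c,r)=e^{-r/\sigma}$. Congruence gives $\sum_{l<j}g(x_l)\le e(L-1)e^{-r_j/\sigma}$. Therefore
\[
Tg(c,r)\le\frac{e(L-1)}{\sqrt q}\int_r^\infty\big(1+D(u-r)\big)e^{-u/\sigma}D\,du
=\frac{e(L-1)D\sigma(1+D\sigma)}{\sqrt q}\,g(c,r).
\]
Since $g$ is bounded away from zero and eigenfunctions for nonzero eigenvalues are bounded, the claim follows.
\end{proof}

Up to the density bound, $D\sigma$ is the number of students listing a school whose scores fall in a window of width $\sigma$. So the trade-off stays small when noise moves an applicant past at most a small multiple of $q^{1/4}$ rivals. This order cannot be improved.

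\begin{proposition}[\textbf{Critical noise in exam scores}]\label{exam}
Take one class with $q$ seats per school, twice as many students as seats, and lists of length two. Let $r_j=(1-\sigma)U+\sigma U_j$, where $U,U_1,U_2$ are independent and uniform and $0<\sigma\le1/10$. There are absolute constants $0<a<A$ such that $\lambda<1$ if $\sigma<aq^{-3/4}$, and $\lambda>1$ if $\sigma>Aq^{-3/4}$.
\end{proposition}

\begin{proof}
The first claim is Proposition \ref{noise} with $D=5q$.

For the second, note that $2q\Pr(r_1>r)\le F(r)\le4q\Pr(r_1>r)$. So $F(r^*)=q$ for some $r^*\in[1/2,3/4]$. On $[\sigma,1-\sigma]$, the function $F$ decreases at a rate between $2q$ and $5q$. Put $v=\min(\sigma,q^{-1/2})$ and $I=[r^*,r^*+v/8]$. For $r\in I$ and $u\ge r^*+\sigma/4$,
\[
\psi(r,u)\ge p(r^*+v/8)-p(r^*+v/4).
\]
The right side is the integral of $\Pr(\Po(y)=q-1)$ over an interval of length at least $qv/4$ inside $[q-\frac54\sqrt q,\,q]$. By Stirling's formula it is at least $a'\sqrt q\,v$, for an absolute constant $a'>0$.

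Where both scores lie in $[\sigma,1-\sigma]$ and differ by at most $\sigma/2$, their joint density is at least $1/(2\sigma)$. Hence
\[
\Pr\big(r_1\in I,\ r^*+\sigma/4\le r_2\le r^*+\sigma/2\big)\ge v/64 .
\]
As $1/\gamma=2q$, we get $T\one_I\ge(a'/32)\,q^{3/2}v^2\,\one_I$. Thus $\lambda\ge(a'/32)\min(q^{3/2}\sigma^2,\sqrt q)$. If $Aq^{-3/4}<\sigma\le1/10$ with $A$ large, then $q$ is large too, and $\lambda>1$.
\end{proof}

The balanced market with complete lists lies outside our model, but the same local argument applies to it.

\begin{proposition}[\textbf{Complete lists}]\label{complete}
Take $n$ students and $n$ one-seat schools, with independent uniform complete preferences and priorities. There is $\beta>0$ such that, w.h.p., every efficient allocation gives justified envy to more than $\beta n$ students.
\end{proposition}

\begin{proof}
We first show that efficiency forces many good ranks, by an argument in the spirit of Che and Tercieux (2018). An efficient allocation is the outcome of a serial dictatorship (Abdulkadiro\u{g}lu and S\"onmez, 1998). Let $W$ be the set of schools left after the first $\lfloor n/2\rfloor$ students have chosen. Any of these students who ranks a school of $W$ among her top nine receives one of her top nine.

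For a fixed $W$, the probability that the top nine choices of at least $n/4$ students miss $W$ is at most $2^n2^{-9n/4}$. There are at most $2^n$ sets $W$. So w.h.p.\ every efficient allocation gives at least $n/4-1$ students one of their top nine.

Next, compute $R_t^-$ in the graph formed by the first $L$ entries of each list. This is Example \ref{lottery} with $q=\gamma=1$. There $b^L=e^{-z}\ge e^{-1/(1-b)}$, so $b\to1$ as $L\to\infty$. For large $L$ and $t$, w.h.p.\ more than $0.9n$ students have $R_t^-=1$ on their first nine entries.

Consider any allocation of the full market. We claim that a student is not assigned to an entry with $R_t^-=1$, provided nobody within distance $2t$ of her in this graph blocks. Indeed, some student with a higher score at that school has $R_{t-1}^-=1$ on all her earlier entries. By induction she receives none of them, so she would block.

By $(*)$, for small $\beta$ an allocation blocked by at most $\beta n$ students leaves more than $0.8n$ students outside their top nine. It cannot be efficient.
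\end{proof}

\section{Quantification}\label{quant}

Cantillon et al.\ (2022) use simulations to estimate how often DA is efficient and how often GMBP holds. In our model both probabilities tend to zero when $\lambda>1$, by Theorem \ref{main}. When $\lambda<1$ they have explicit limits. Define
\[
\Delta(T)=\exp\Big(-\sum_{k\ge2}\frac{\tr T^k}{k}\Big),
\]
the regularized Fredholm determinant of $I-T$, and define $\Delta(J)$ likewise. Both series converge, because $T$ is Hilbert--Schmidt with spectral radius below one and $0\le\tr J^k\le\tr T^k$.

\begin{theorem}[\textbf{Probability of no trade-off}]\label{det}
Suppose $\lambda<1$. The number of students who gain in some Pareto improvement of DA, and the number who block some such improvement, are bounded in probability. Moreover,
\[
\Pr(\text{GMBP holds})\to\Delta(T),\qquad
\Pr(\text{DA is efficient})\to\frac{\Delta(T)}{\Delta(J)} .
\]
\end{theorem}

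\begin{proof}
\textit{Step 1: loops.} A \textit{loop} of length $k\ge2$ consists of distinct students $i_a$ and distinct schools $s_a$, indexed modulo $k$ and taken up to rotation. Student $i_a$ lists $s_a$ in some position $j_a$ and lists $s_{a+1}$ in an earlier position $l_a$. Let $c(a)$ be the class of $s_a$. Let $u_a$ and $v_a$ be the scores of $i_a$ and $i_{a-1}$ at $s_a$. If the loop is an envy cycle of $\mu^S$, then for every $a$:
\begin{enumerate}
\item[(C1)] the entries of $i_a$ before position $j_a$, other than $l_a$, have $R=1$;
\item[(C2)] $u_a>v_a$, and among the applications to $s_a$ other than the two on the loop, at most $q_{c(a)}-1$ lie above $u_a$ and at least $q_{c(a)}-1$ lie above $v_a$.
\end{enumerate}
If the values of $R$ off the loop come from independent trees, these conditions hold with probability $\prod_aW_a$, where
\[
W_a=w_{j_al_a}(\theta_a)\,\one\{u_a>v_a\}\,\psi(c(a),v_a,u_a).
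\]
For $k\le\log^2n$, the expected number of loops with given positions and compatible classes has density
\[
(1+o(1))^k\,\frac1k\prod_a\gamma_{c(a)}^{-1}\,\nu(d\theta_a)
\]
in the types. Integrating $\prod_aW_a$ against the limiting density and summing over positions gives $\tr T^k/k$.

Let $G'$ be the market without the students of the loop. Call the schools on their lists \textit{samples}, counting the two loop entries at each $s_a$ as one sample. Condition on the types of these students and on their forming the loop. The samples are then independent of $G'$. Their joint law has density at most $1+o(1)$ with respect to independent uniform draws from their classes, since there are at most $L\log^2n$ of them.

\medskip
\textit{Step 2: there are no long envy cycles.} Fix a small $\delta>0$ and a large $t$, and put $d=2t+2$. We give each sample a test in $G'$. For a sample that appears in (C1) or (C2), the test is that condition, relaxed as follows. To meet a lower bound on the number of applications, count the entries whose predecessors on the list all have $R_t^+=1$. To meet an upper bound, count only those whose predecessors all have $R_t^-=1$. Other samples pass automatically. So does any sample whose neighborhood of radius $d$ is not a tree.

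Call a sample \textit{crowded} if another sample lies within distance $d$ in $G'$. At an uncrowded sample with a tree neighborhood, the relevant values $R_t^\pm$ are the same in $G'$ as in $G$. So if the loop is an envy cycle, every uncrowded sample passes.

Let $\pi$ be the probability of the exact condition in the tree. It equals $p(x)$ for (C1), $\one\{u>v\}\psi(c,v,u)$ for (C2), and $1$ for other samples. Call $G$ \textit{regular} if no school has more than $\log n$ entries and, for every class and all scores, the share of schools passing each test is at most $\pi+\delta$. For large $t$ this holds w.h.p. Uniformity in the scores follows from Lemma \ref{fixed} and a finite grid, because the tests are monotone in the scores and their limits are continuous.

If $G$ is regular, removing at most $\log^2n$ students affects the tests of only polylogarithmically many schools. So $G'$ is regular with $2\delta$ in place of $\delta$.

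Fix such a $G'$, and draw the samples independently, one after another. Call a sample \textit{late} if it lies within distance $2d$ of an earlier one. Given the past, this has probability $o(1)$. A crowded sample that is not late has a late sample within distance $d$. Two samples that are not late cannot share that late sample. So the number of crowded samples is at most twice the number of late ones, and
\begin{align*}
\Pr(\text{all uncrowded samples pass})
&\le\E\prod_s\big(\one\{s\text{ passes}\}+\delta\big)\,\delta^{-2\cdot\one\{s\text{ is late}\}}\\
&\le\prod_s(\pi_s+4\delta)\ \le\ \prod_a\big(W_a+O(\delta)\big).
\end{align*}
The last constant depends only on $L$.

Replacing $W_a$ by $W_a+O(\delta)$ raises the kernel of $T$ by at most $O(\delta)$. For small $\delta$, the resulting operator has spectral radius below some $\lambda'<1$. Hence, on the event that $G$ is regular, the expected number of envy cycles of length $k\le\log^2n$ is $O(\lambda'^k)$, uniformly in $k$ and large $n$.

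The same calculation applies to envy paths with $k=\lfloor\log^2n\rfloor$ arcs, if we omit the tests at their two ends. It gains a factor $O(n)$ for the choice of the first student, and gives an expected number $O(n\lambda'^k)=o(1)$. Every longer cycle contains such a path. Therefore
\begin{equation}\label{long}
\Pr(\mu^S\text{ has an envy cycle of length above }K)\le O(\lambda'^K)+o(1).
\end{equation}

The number of vertices near short cycles of $G$ is bounded in probability. Together with \eqref{long} and the last paragraph of the proof of Theorem \ref{main}(i), this gives the first assertion.

\medskip
\textit{Step 3: short cycles.} Fix $K$ and $t$. The expected number of connected subgraphs of bounded size with more edges than vertices is $O(1/n)$. So w.h.p.\ the loops of length at most $K$ have disjoint neighborhoods of radius $d+2$, each with no other cycle. By Step 1, the trees attached to these loops are asymptotically independent copies of the limit tree. Thus, with probability tending to one as $n\to\infty$ and then $t\to\infty$, all the values in (C1) and (C2) are settled at depth $t$ by those trees.

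On this event, (C1) and (C2) are also sufficient for a loop to be an envy cycle of $\mu^S$. We show by induction on $\tau$ that $R_\tau^+(i_a,l_a)=1$ for all $a$. This holds for $\tau=0$. If it holds for $\tau$, then by (C1) the entry $(i_a,j_a)$ is counted in \eqref{rec} at $s_a$. With the $q_{c(a)}-1$ applications supplied by (C2), this gives $R_{\tau+1}^+(i_{a-1},l_{a-1})=1$. So each $i_a$ applies to $s_a$ under $\mu^S$, and the upper bound in (C2) shows that she is admitted.

Call an envy cycle \textit{tight} if, at each $s_a$, exactly $q_{c(a)}-1$ applications from outside the loop lie above $v_a$. Requiring tightness replaces $\psi$ by $\chi$ in $W_a$.

For any fixed number of disjoint loops, the calculation in Step 1 factorizes, and overlapping loops contribute $o(1)$. By the method of factorial moments, followed by $t\to\infty$, the numbers of tight and non-tight envy cycles of lengths $2,\dots,K$ converge to independent Poisson variables. Their means at length $k$ are $\tr J^k/k$ and $(\tr T^k-\tr J^k)/k$.

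\medskip
\textit{Step 4: the two probabilities.} GMBP holds exactly when $\mu^S$ has no envy cycle. By Step 3 and \eqref{long}, its probability tends to $\Delta(T)$.

Now suppose that all envy cycles are short and separated as in Step 3. By Lemma \ref{cycles}, the only efficient allocation that weakly dominates $\mu^S$ is the allocation $\mu^*$ that carries them all out. So DA is efficient if and only if $\mu^*$ is envyfree.

In $\mu^*$, school $s_a$ has replaced $i_a$ by $i_{a-1}$. The other students it had rejected lie on no envy cycle, so they still prefer it. Hence $\mu^*$ is envyfree if and only if each $i_{a-1}$ had the highest rejected score at $s_a$, that is, if and only if every cycle is tight. The probability of this event tends to $\Delta(T)/\Delta(J)$.
\end{proof}

Among markets in which DA is efficient, the GMBP condition therefore captures a limiting share $\Delta(J)$.

In Example \ref{lottery} both operators have rank one. So $\Delta(T)=(1-\lambda)e^\lambda$ and $\Delta(J)=(1-\lambda_J)e^{\lambda_J}$, where integrating $(1-r)\chi(r)$ gives $\lambda_J=\lambda\Pr(\Po(z)>q)/(zb)$. Table \ref{tab} evaluates these formulas.

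\begin{table}[htp]
\centering
\caption{Limiting percentage of markets with no trade-off}\label{tab}
\begin{tabular}{cccc}
\toprule
Students per seat & $\lambda$ & DA is efficient & GMBP\\
\midrule
0.25 & 0.15 & 99.8 & 98.7\\
0.50 & 0.39 & 95.9 & 90.3\\
0.70 & 0.72 & 68.7 & 57.5\\
0.75 & 0.85 & 44.8 & 35.4\\
0.79 & 0.98 & 8.7 & 6.5\\
0.80 & 1.01 & 0 & 0\\
\bottomrule
\end{tabular}

\smallskip
\begin{minipage}{0.7\textwidth}\footnotesize
\textbf{Notes:} One-seat schools and independent lotteries, with $n\to\infty$ followed by $L\to\infty$.
\end{minipage}
\end{table}

\section{Discussion}\label{discussion}

A failure of the GMBP condition can mean two very different things. When $\lambda<1$, it reflects a few isolated cycles. A district that uses DA loses almost nothing, and it could reach efficiency by overriding the priorities of a bounded number of students. When $\lambda>1$, the conflict grows in proportion to the district, and no change of algorithm removes it.

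The results also qualify the view that congruent priorities make the trade-off disappear. They do, within a margin of noise. But Propositions \ref{noise} and \ref{exam} show that this margin, measured in score percentiles, shrinks as schools grow. This is consistent with the sharp fall in efficiency that Cantillon et al.\ (2022) find when they add a little noise to priorities. The quantities that determine $\lambda$ are ones a district can influence: the rejection rate, the size of programs, and the use of common rather than school-specific scores.

Our analysis has limits. Apart from Proposition \ref{complete}, it concerns bounded lists drawn from large classes of schools. It does not cover a fixed number of growing schools, or a geography in which small groups of students share the same few schools. We do not determine the exact share of students who must have justified envy when $\lambda>1$, or the probability of exact efficiency when $\lambda=1$.

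\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abdulkadiro\u{g}lu, A. and T. S\"onmez (1998). Random serial dictatorship and the core from random endowments in house allocation problems. \textit{Econometrica} 66.
\item Abdulkadiro\u{g}lu, A. and T. S\"onmez (2003). School choice: A mechanism design approach. \textit{American Economic Review} 93.
\item Adachi, H. (2000). On a characterization of stable matchings. \textit{Economics Letters} 68.
\item Arnosti, N. (2022). A continuum model of stable matching with finite capacities. arXiv:2205.12881.
\item Ashlagi, I. and A. Nikzad (2020). What matters in school choice tie-breaking? How competition guides design. \textit{Journal of Economic Theory} 190.
\item Bollob\'as, B., S. Janson and O. Riordan (2007). The phase transition in inhomogeneous random graphs. \textit{Random Structures \& Algorithms} 31.
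\item Cantillon, E., L. Chen and J. Pereyra (2022). Respecting priorities versus respecting preferences in school choice: When is there a trade-off? arXiv:2212.02881, version of September 2024.
\item Che, Y.-K. and O. Tercieux (2018). Payoff equivalence of efficient mechanisms in large matching markets. \textit{Theoretical Economics} 13.
\item Che, Y.-K. and O. Tercieux (2019). Efficiency and stability in large matching markets. \textit{Journal of Political Economy} 127.
\item Che, Y.-K. and O. Tercieux (2026). Top trading cycles in large markets: The asymptotic irrelevance of priorities. arXiv:2607.10819.
\item Do\u{g}an, B. and L. Ehlers (2021). Minimally unstable Pareto improvements over deferred acceptance. \textit{Theoretical Economics} 16.
\item Eeckhout, J. (2000). On the uniqueness of stable marriage matchings. \textit{Economics Letters} 69.
\item Ergin, H. (2002). Efficient resource allocation on the basis of priorities. \textit{Econometrica} 70.
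\item Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \textit{Mathematics of Operations Research} 28.
\item van der Hofstad, R. (2024). \textit{Random Graphs and Complex Networks}, Volume 2. Cambridge University Press.
\item Immorlica, N. and M. Mahdian (2005). Marriage, honesty, and stability. \textit{Proceedings of SODA}.
\item Kato, T. (1976). \textit{Perturbation Theory for Linear Operators}, second edition. Springer.
\item Kojima, F. and P. Pathak (2009). Incentives and stability in large two-sided matching markets. \textit{American Economic Review} 99.
\item Krein, M. and M. Rutman (1948). Linear operators leaving invariant a cone in a Banach space. \textit{Uspekhi Matematicheskikh Nauk} 3.
\item Ortega, J., G. Ziegler, R. P. Arribillaga and G. Zhao (2024). The large and likely inefficiency of stable matching mechanisms. arXiv:2407.19831, revised version.
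\item Pathak, P. (2017). What really matters in designing school choice mechanisms. In \textit{Advances in Economics and Econometrics}. Cambridge University Press.
\item Reny, P. (2021). A simple sufficient condition for a unique and student-efficient stable matching in the college admissions problem. \textit{Economic Theory Bulletin} 9.
\item Roth, A. (1982). The economics of matching: Stability and incentives. \textit{Mathematics of Operations Research} 7.
\item Roth, A. and M. Sotomayor (1990). \textit{Two-Sided Matching}. Cambridge University Press.
\item Sellke, T. (1983). On the asymptotic distribution of the size of a stochastic epidemic. \textit{Journal of Applied Probability} 20.
\end{list}

\end{document}
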